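\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{defn}{Definition}
\newtheorem*{fact}{Fact}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\operatorname{\mathbb E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\post}{\mathrm{POST}}
\newcommand{\good}{\mathcal{G}}
\newcommand{\strats}{\mathbf{s}}

\begin{document}

\title{Constant-Factor Consumer Surplus for Subadditive Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When people pay for goods with waiting time or paperwork, their payments benefit nobody. The
right objective is then {\em consumer surplus}, the total value of the allocation minus the total
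payment. For many heterogeneous items, simple mechanisms with a constant-factor guarantee
against the optimal Bayesian mechanism were found only recently, and the known guarantees stop at
submodular valuations.

Our main result is a constant-factor approximation for subadditive buyers. We assume that item
values are independent, and that raising the value of one item raises the value of a bundle by no
more than the same amount. Then either a raffle with free tokens, at every Bayesian Nash
equilibrium, or a list of posted item prices obtains $1/185$ of the optimal surplus. A sequential
version of the raffle gives a constant factor in dominant strategies. If either assumption is
removed, posted item prices and all mechanisms without payments lose a factor of $\Omega(\log n)$,
already with $n$ identical buyers and two items. The main step is an upper bound on the utility that
buyers can retain in the optimal mechanism. We obtain it by an argument resembling the boosting deviation, which
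Azar, Feldman, Gravin and Roytman introduced to study the Liquid Price of Anarchy.
\end{abstract}

\section{Introduction}

Public housing, medical appointments and many other scarce goods are rationed by ordeals. A queue
screens applicants as a price would, but the time spent in it is lost. A planner in this position
wants to maximize the {\em consumer surplus}: the value that the recipients obtain, less what they
have to give up to obtain it. Hartline and Roughgarden~\cite{HR08} found the optimal Bayesian
mechanism for this objective when each buyer is described by a single number.

Social welfare is a poor yardstick for this objective. Suppose that $n$ buyers have independent
exponential values of mean $1$ for one item. The highest value is about $\ln n$, but identifying
its owner burns almost all of it, and no mechanism has surplus above $1$. The picture changes when
there are $n$ such items and each buyer wants only one. Letting the buyers choose in turn now gives
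them about $\ln n$ each on average, with no payments at all, because a buyer who takes one item
gives up the others. Thus the optimal surplus may be close to the optimal welfare or logarithmically
far from it. To judge a mechanism up to a constant factor, we have to compare it with the optimal
{\em mechanism}, of which no useful description is known when there are many items.

Such comparisons were obtained very recently by Goldner, Lundy and Tsilivis~\cite{GLT26} and by Cai,
Li and Wu~\cite{CLW26}. The latter paper combines artificial currency with separate selling and
achieves a constant factor for submodular buyers. For welfare and for revenue, the theory of simple
auctions reaches all the way to subadditive buyers~\cite{FFGL13,CCW23}. To our knowledge, no constant
factor was known for consumer surplus beyond the submodular case.

The difficulty is that we need an {\em upper} bound on utility. The usual deviation arguments bound
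utility from below, and the usual bounds on optimal revenue use the incentive of a high type to
imitate a low one. Azar, Feldman, Gravin and Roytman~\cite{AFGR15} met a similar difficulty in
auctions with budgets. They bounded utility from above with a {\em boosting deviation}, in which a
bidder asks for a multiple of what she already receives. We bring the general idea of bounding utility from above by a deviation to the following
question: \emph{Can simple mechanisms guarantee a constant fraction of the optimal consumer surplus
when buyers are subadditive?}

\subsection*{Our Contributions}

We answer the question positively for independent item values under a Lipschitz condition, and we
show that the mechanisms we use need both assumptions. The Lipschitz condition says that if the
value of an item rises by some amount, then no bundle gains more than that amount. It holds for
additive buyers with arbitrary downward-closed constraints, for every monotone norm of the item
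values, and for valuations that are far from being fractionally subadditive (see
Section~\ref{sec:prelim}). Buyers need not be identical, and their distributions need not be regular.

We use two formats. In a {\em raffle auction}, buyers spread free tokens over the items, and each
item goes to the owner of a random token placed on it. In an {\em item pricing}, buyers arrive in
turn and face personal prices for the unsold items.

\vspace{0.1in}
\noindent\textbf{Main theorem:} For subadditive Lipschitz buyers with independent item values, one
of the following obtains at least $1/185$ of the optimal consumer surplus: a raffle auction, at every
Bayesian Nash equilibrium, or an item pricing.

\vspace{0.1in}
\noindent Equilibrium play can be dispensed with at the cost of a larger constant.

\vspace{0.1in}
\noindent\textbf{Theorem:} In the same setting, there is a mechanism in which truthful reporting is a
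dominant strategy (in expectation over the coins of the mechanism) and which obtains at least $1/471$
of the optimal consumer surplus.

\vspace{0.1in}
\noindent We add three comments.
\begin{enumerate}
\setlength{\itemsep}{1pt}
\setlength{\parskip}{0pt}
\item If the Lipschitz constant is $L$ instead of $1$, both ratios are $O(L)$. This is tight for any
combination of item pricings and mechanisms without payments, which can lose a factor of
$\Omega(L)=\Omega(\log n)$ with two items. They also lose $\Omega(\log n)$ for additive buyers with
correlated item values.
\item If the item values have a monotone hazard rate, the raffle alone is a constant-factor
approximation. This is a combinatorial analogue of the optimality of lotteries in~\cite{HR08}.
\item The benchmark is the best randomized, Bayesian incentive compatible mechanism. Our results
concern existence. We make no claim about computing the endowments, the prices or the equilibria, and
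we have not optimized the constants.
\end{enumerate}

\subsection*{Our Techniques}

Our plan resembles that of~\cite{AFGR15}, who pair a deviation toward the optimum with a second deviation
that does not aim at the optimum and serves to bound utility from above. In our setting the two
deviations take place in different mechanisms.

(1) In the raffle auction, a buyer may bid for a thin slice of any bundle, in particular of a bundle
that the optimal mechanism would give her only rarely. We invoke this {\em slice deviation} only for
a selected set of types, those whose equilibrium utility is not far above average. A concentration
inequality then extends the conclusion to every type that has no unusually high item value.

(2) The remaining types are handled inside the optimal mechanism. In our {\em boosting deviation}, a
buyer bids up a single item, reporting a value that is twice as rare as her own. Since this does not
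pay, a rare type cannot have much more utility than a type that is twice as common. As
in~\cite{AFGR15}, the quantity to be bounded appears on both sides of the resulting inequality with
different coefficients, and we can solve for it. This replaces the envelope formula of the
single-item theory. It needs neither convexity of the valuation nor monotonicity of the allocation,
both of which may fail for subadditive buyers.

For each buyer $i$, the two deviations combine into an inequality of the form
\[
U_i\;\le\;\tfrac12\,U_i+c_1\cdot w_i\left(1+\frac{P_i}{\theta_i}\right)+c_2\cdot r_i .
\]
Here $U_i$ is her utility in the optimal mechanism, $w_i$ is her utility in the raffle, and $r_i$ is
within a constant of what posted prices give her. The ratio $P_i/\theta_i$ compares the cost in tokens
of her optimal allocation with her endowment, and it is constant on average.

\subsection*{Related Work}

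Optimal mechanisms with wasteful payments were characterized for single-parameter buyers
in~\cite{HR08}; see also~\cite{Con12}. There the utility of a buyer is governed by the inverse hazard
rate of her value, which is the one-dimensional form of the fact that upward deviations matter. Most
work on several parameters compares consumer surplus with the optimal welfare, and must therefore
accept logarithmic factors in general~\cite{FTTZ16,GL24,ESS25}.

We borrow several tools from revenue maximization. Separating high item values from low ones is the
core--tail decomposition of~\cite{LY13,BILW14}. Concentration for subadditive valuations over
independent items was brought to that area in~\cite{RW15}. Using the allocation probabilities of the
optimal mechanism as supply constraints follows~\cite{Ala11,CM16,CZ17}, and our analysis of posted
prices is that of~\cite{CHMS10}. Cai, Chen and Wu~\cite{CCW23} showed that simultaneous auctions with
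entry fees or reserve prices approximate the optimal revenue for subadditive buyers.

Deviating to an independent sample of the opposing bids is due to Feldman, Fu, Gravin and
Lucier~\cite{FFGL13}, and Christodoulou, Sgouritsa and Tang~\cite{CST15} applied it to proportional
allocation. Our slice deviation scales such a sample down until it fits the endowment. The fixed point
and the symmetry among three samples that we use for dominant strategies come from the prophet
inequality of Correa and Cristi~\cite{CC23}.

The closest works are~\cite{GLT26} and~\cite{CLW26}, which give constant-factor approximations for
multidimensional consumer surplus. Cai, Li and Wu~\cite{CLW26} prove that the better of separate
selling and a proportional credit mechanism achieves a constant factor for submodular values, and a
factor arbitrarily close to $3$ for additive values. The idea of pairing artificial currency with a
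mechanism that charges for single items is theirs, and our raffle is a discrete proportional credit
mechanism. For additive buyers their constant is much better than ours. What we add is the analysis
for valuations that are not submodular, a dominant-strategy mechanism for them, and examples that
delimit the approach.

\section{Model and Preliminaries}
\label{sec:prelim}

There are $n$ buyers and $m$ indivisible items. The type of buyer $i$ is a vector
$t_i=(t_{i1},\dots,t_{im})\in\R_{\ge0}^m$ of {\em item values}. The $nm$ item values are mutually
independent and have known distributions with finite supports. Buyer $i$ has value $v_i(t_i,S)$ for
the bundle $S\subseteq[m]$, and her utility is her value minus her payment. For a vector $p\in\R^m$ we
write $p(S)=\sum_{j\in S}p_j$.

\begin{defn}[Subadditive Lipschitz valuation]
Let $L\ge1$. A valuation $v$ is subadditive and $L$-Lipschitz if the following hold for all types.
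\begin{enumerate}
\setlength{\itemsep}{1pt}
\setlength{\parskip}{0pt}
\item[(V1)] $v(t,\emptyset)=0$, $v(t,\{j\})=t_j$, and $v(t,S)$ depends only on $(t_j)_{j\in S}$.
\item[(V2)] $v(t,S)\le v(t,S\cup T)\le v(t,S)+v(t,T)$ for all bundles $S$ and $T$.
\item[(V3)] If $t$ and $t'$ differ only in coordinate $j$ and $t_j>t'_j$, then
$v(t,S)-v(t',S)\le L\,(t_j-t'_j)$ for all $S$.
\end{enumerate}
\end{defn}

The case of main interest is $L=1$. It contains every valuation $v(t,S)=g(t\circ\one_S)$ in which
$g:\R^m_{\ge0}\to\R_{\ge0}$ is monotone, satisfies $g(x+y)\le g(x)+g(y)$, and is the identity on each
coordinate axis. Examples are weighted matroid rank functions, additive valuations under other
downward-closed constraints, and normalized monotone norms. It also contains budget-additive
valuations. For a last example, fix a downward-closed family of sets covering $[m]$, and let $v(t,S)$ be
the minimum of $\sum_C\max_{j\in C}t_j$ over the partitions of $S$ into members $C$ of the family. With
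equal item values this is a set cover function, which can be a factor $\Omega(\log m)$ away from every
fractionally subadditive function~\cite{BR11}.

\begin{defn}[Consumer surplus]
The consumer surplus, denoted by $\CS$, is the expected sum of the buyers' utilities. We write $\opt$
for the largest consumer surplus of a randomized mechanism that is Bayesian incentive compatible,
interim individually rational, and has nonnegative payments.
\end{defn}

\paragraph{Raffle auction:}
Buyer $i$ receives $N_i$ tokens, which have no other use. Simultaneously, each buyer $i$ places an
integer number $b_{ij}\ge0$ of tokens on each item $j$, with $\sum_jb_{ij}\le N_i$. Independently for
each item that carries a token, one of its tokens is drawn uniformly at random, and the owner wins the
item. Nobody pays. The game is finite, so it has a (mixed) Bayesian Nash equilibrium.

\paragraph{Item pricing:}
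The seller fixes a price $\tau_{ij}\in[0,\infty]$ for each buyer and item. The buyers arrive in the order
$1,\dots,n$, and each buys an inclusion-minimal utility-maximizing bundle of unsold items. This mechanism
is deterministic, and it is truthful in dominant strategies. We write $\post$ for the supremum of its
consumer surplus over all prices.

\vspace{0.1in}
We use one concentration inequality.

\begin{fact}[{Talagrand~\cite[Theorem 3.1.1]{Tal95}, with $q=2$}]
Let $t$ be drawn from a product distribution on a finite space, and let $\good$ be an event of positive
probability. Define $d(t)=\min_{y,y'\in\good}\bigl|\{j: t_j\notin\{y_j,y'_j\}\}\bigr|$. Then
$\E\bigl[2^{d(t)}\bigr]\le\Pr[\good]^{-2}$.
\end{fact}

\section{Main Result (Raffles and Posted Prices)}
\label{sec:main}

\begin{thm}
\label{thm:main}
Suppose that all valuations are subadditive and $L$-Lipschitz. There are endowments $N_1,\dots,N_n$ such
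that every Bayesian Nash equilibrium $\strats$ of the raffle auction satisfies
\[
\opt\;\le\;82\cdot\CS(\strats)+103\,L\cdot\post .
\]
In particular, if $L=1$, then either every equilibrium or some item pricing has consumer surplus at least
$\opt/185$.
\end{thm}

We first set up notation. Assume that $\opt>0$, and fix an optimal mechanism. When buyer $i$ has type $t$
and everybody is truthful, let $X_i(t)$ be her random bundle, let $q_{ij}(t)=\Pr[j\in X_i(t)]$, and let
$u_i(t)\ge0$ be her expected utility. Here the randomness comes from the other types and from the
mechanism. Let $x_{ij}=\E[q_{ij}(t_i)]$ and $U_i=\E[u_i(t_i)]$. Then $\sum_ix_{ij}\le1$ for every $j$, and
$\sum_iU_i=\opt$.

We hand out tokens roughly in proportion to these utilities:
\[
K=50(n+1)m,\qquad \theta_i=K\cdot\frac{U_i}{\opt},\qquad N_i=\lfloor\theta_i\rfloor+m .
\]
Now fix an equilibrium $\strats$. Let $w_i(t)$ be the expected utility of type $t$ of buyer $i$ at
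$\strats$, and let $w_i=\E[w_i(t_i)]$, so that $\CS(\strats)=\sum_iw_i$. The {\em token price} of item $j$
is $p_j=1+\E[\sum_ib_{ij}]$, and the token cost of buyer $i$'s optimal allocation is
$P_i=\sum_jp_jx_{ij}$.

\begin{observation}
\label{obs:prices}
Token costs are comparable to endowments: $\sum_iP_i\le\sum_jp_j\le m+\sum_iN_i\le1.02\,K$.
\end{observation}

Our first deviation wins each item with a fraction of some reference probability. Subadditivity limits
what this costs in value.

\begin{claim}
\label{cl:thin}
Let $f$ be a nonnegative, monotone and subadditive set function, and let $k\ge1$ be an integer. Let $W$
contain each item $j$ independently with probability $\alpha_j$, and let $W'$ contain each item $j$
independently with probability at least $\alpha_j/k$. Then $\E[f(W')]\ge\E[f(W)]/k$.
\end{claim}
\begin{proof}
Send each element of $W$ to one of the parts $W_1,\dots,W_k$, independently and uniformly. The parts are
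identically distributed and $\sum_\ell f(W_\ell)\ge f(W)$, so $\E[f(W_1)]\ge\E[f(W)]/k$. The set $W_1$
contains each $j$ independently with probability $\alpha_j/k$, so it can be coupled to lie inside $W'$.
\end{proof}

\begin{lem}[Slice deviation]
\label{lem:slice}
For every buyer $i$ with $U_i>0$, every type $t$ and every bundle $S$, the following holds with
$\Lambda=4$:
\begin{equation}
\label{eq:slice}
v_i(t,S)\;\le\;\Lambda\cdot w_i(t)\left(\frac12+\frac{p(S)}{\theta_i}\right).
\end{equation}
\end{lem}
\begin{proof}
Assume that $S\ne\emptyset$. Let $Y_j=1+\sum_{\ell\ne i}b_{\ell j}$. The vector $Y$ is independent of buyer
$i$'s type, and $\E[Y_j]\le p_j$. Consider the following deviation for type $t$. She draws an independent
copy $Y'$ of $Y$, sets $k=\lceil Y'(S)/\theta_i\rceil$, and places $\lceil Y'_j/k\rceil$ tokens on each
$j\in S$. The number of tokens used is an integer that is at most $\theta_i+m$, so the deviation is
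feasible.

Given $Y$ and $Y'$, she wins each $j\in S$ independently with probability at least
\[
\frac{Y'_j/k}{Y'_j/k+Y_j}\;\ge\;\frac1k\cdot\frac{Y'_j}{Y'_j+Y_j}.
\]
Let $W\subseteq S$ contain each $j\in S$ independently with probability $Y'_j/(Y'_j+Y_j)$, and let
$\kappa=1+(Y(S)+Y'(S))/\theta_i\ge k$. The equilibrium condition and Claim~\ref{cl:thin} give
$w_i(t)\ge\E[v_i(t,W)/\kappa]$. Exchanging $Y$ and $Y'$ shows that $(W,\kappa)$ and
$(S\setminus W,\kappa)$ have the same distribution. By subadditivity and then Jensen's inequality,
\[
w_i(t)\;\ge\;\frac12\,\E\left[\frac{v_i(t,W)+v_i(t,S\setminus W)}{\kappa}\right]
\;\ge\;\frac{v_i(t,S)}{2\,\E[\kappa]}
\;\ge\;\frac{v_i(t,S)}{2\,(1+2p(S)/\theta_i)} . \qedhere
\]
\end{proof}

From here on we use nothing about the raffle except Inequality~\eqref{eq:slice} and
Observation~\ref{obs:prices}. We keep $\Lambda$ as a parameter for use in Section~\ref{sec:dsic}, and we
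consider only buyers with $U_i>0$. Such a buyer has $w_i>0$, since otherwise~\eqref{eq:slice} would force
all her values to be zero.

We would like to apply~\eqref{eq:slice} to the bundle $X_i(t)$. However, $w_i(t)$ and $p(X_i(t))$ may be
large for the same rare types, and then their product tells us nothing. We therefore apply it only to the
{\em good} types
\[
\good_i=\{t: w_i(t)\le3w_i\},
\]
which have probability at least $2/3$ by Markov's inequality. Define
\[
a_i=\tfrac32\Lambda w_i,\qquad c_{ij}=3\Lambda w_i\cdot\frac{p_j}{\theta_i},\qquad
\beta_{ij}=a_i+c_{ij}.
\]
With this notation, Inequality~\eqref{eq:slice} gives
\begin{equation}
\label{eq:good}
v_i(y,S)\le a_i+\sum_{j\in S}c_{ij}\qquad\text{for all }y\in\good_i\text{ and }S\subseteq[m].
\end{equation}
We say that item $j$ is {\em high} for buyer $i$ if $t_{ij}>\beta_{ij}$, and we let $\pi_{ij}$ be the
probability of this event. A type is {\em low} if it has no high item.

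\begin{claim}
\label{cl:high}
High items are rare: $\pi_{ij}\le1/3$ for every $j$, and $\sum_j\pi_{ij}\le\delta$, where
$\delta=\ln(3/2)<0.4055$.
\end{claim}
\begin{proof}
Applying~\eqref{eq:good} to single items shows that every good type is low. By independence,
$2/3\le\prod_j(1-\pi_{ij})\le\exp(-\sum_j\pi_{ij})$.
\end{proof}

A low type need not be good, but it can be assembled from two good types and a few further coordinates.

\begin{lem}[Low types]
\label{lem:low}
Low types have little utility in the optimal mechanism:
\[
\E\bigl[u_i(t_i)\,\one[t_i\text{ is low}]\bigr]\;\le\;3.17\,a_i
+\sum_jc_{ij}\,\E\bigl[q_{ij}(t_i)\,\one[t_i\text{ is low}]\bigr].
\]
\end{lem}
\begin{proof}
Define $d(\cdot)$ as in Talagrand's inequality, for the event $\good_i$. By Jensen's inequality,
$\E[d(t_i)]\le2\log_2(3/2)<1.17$. Fix a low type $t$, and let $y,y'\in\good_i$ attain $d(t)$. Any bundle
$S$ splits into a part $S_1$ on which $t$ agrees with $y$, a part $S_2$ on which $t$ agrees with $y'$, and a
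part $S_3$ with at most $d(t)$ items. By (V1), (V2) and~\eqref{eq:good},
\[
v_i(t,S)\;\le\;v_i(y,S_1)+v_i(y',S_2)+\sum_{j\in S_3}\beta_{ij}
\;\le\;(2+d(t))\,a_i+\sum_{j\in S}c_{ij}.
\]
Payments are nonnegative, so $u_i(t)\le\E[v_i(t,X_i(t))]\le(2+d(t))\,a_i+\sum_jc_{ij}q_{ij}(t)$. Taking the
expectation over the low types proves the lemma.
\end{proof}

High items are where payments can help. Define
\begin{equation}
\label{eq:r}
r_{ij}=\max_{\tau\ge\beta_{ij}}\;\min\left\{1,\frac{x_{ij}}{\Pr[t_{ij}>\tau]}\right\}\cdot
\E\bigl[(t_{ij}-\tau)^+\bigr],\qquad r_i=\sum_jr_{ij},
\end{equation}
where the expression is read as $0$ when $\Pr[t_{ij}>\tau]=0$. This is the most surplus that we can give
buyer $i$ by offering her item $j$ with some probability, at a price of at least $\beta_{ij}$, if the item
may be sold to her with probability at most $x_{ij}$. The maximum is attained at $\beta_{ij}$ or at a point
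of the support.

\begin{claim}
\label{cl:post}
Posted prices recover these amounts: $\sum_ir_i\le5.02\cdot\post$.
\end{claim}
\begin{proof}
For each pair $(i,j)$ with $r_{ij}>0$, let $\tau_{ij}$ attain the maximum in~\eqref{eq:r}. Independently for
each such pair, offer $j$ to $i$ at this price with probability
$\frac12\min\{1,x_{ij}/\Pr[t_{ij}>\tau_{ij}]\}$. All other prices are infinite. Say that $i$ {\em wants} $j$
if the offer is made and $t_{ij}>\tau_{ij}$. These events are independent across pairs, and each has
probability at most $\frac12\min\{x_{ij},\pi_{ij}\}$. Moreover,
$\E\bigl[(t_{ij}-\tau_{ij})\one[i\text{ wants }j]\bigr]=r_{ij}/2$.

A buyer takes only items that she wants, because dropping item $j$ from a bundle costs her at most $t_{ij}$
in value. Suppose that $i$ wants $j$, that she wants no other item, and that no other buyer wants $j$. Then
$j$ is unsold when she arrives, and her utility is at least $t_{ij}-\tau_{ij}$. For a fixed buyer, these
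events are disjoint across $j$. By Claim~\ref{cl:high}, she wants no other item with probability at least
$1-\delta/2$. Since $\sum_\ell x_{\ell j}\le1$, no other buyer wants $j$ with probability at least $1/2$.
The expected surplus is therefore at least
\[
\sum_{i,j}\frac{r_{ij}}2\cdot\Bigl(1-\frac\delta2\Bigr)\cdot\frac12\;\ge\;\frac1{5.02}\sum_ir_i ,
\]
and some realization of the offers does at least as well.
\end{proof}

We now come to the second deviation, which bounds the utility of types with a high item.

\begin{lem}[Boosting deviation]
\label{lem:boost}
For every item $j$,
\[
\E\bigl[u_i(t_i)\,\one[t_{ij}>\beta_{ij}]\bigr]\;\le\;\pi_{ij}\,(U_i+a_i)
+2c_{ij}\,\E\bigl[q_{ij}(t_i)\,\one[t_{ij}>\beta_{ij}]\bigr]+6L\,r_{ij}.
\]
\end{lem}
\begin{proof}
We drop the index $i$, and we write $\beta,\pi,x,r$ for $\beta_{ij},\pi_{ij},x_{ij},r_{ij}$. Assume that
$\pi>0$, as otherwise there is nothing to prove.

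Let $t$ and $t'$ differ only in coordinate $j$, and suppose that $v(t,S)-v(t',S)\le\Delta$ for every bundle
$S$ that contains $j$. The two types agree on all other bundles. Type $t'$ does not gain by reporting $t$,
and so
\begin{equation}
\label{eq:ic}
u(t)\;\le\;u(t')+\Delta\cdot q_j(t).
\end{equation}
If $t_j\ge t'_j$, then (V3) allows us to take $\Delta=L(t_j-t'_j)$. We can always take $\Delta=t_j$, because
\[
v(t,S)\le v(t,S\setminus\{j\})+t_j=v(t',S\setminus\{j\})+t_j\le v(t',S)+t_j.
\]

We describe the value of item $j$ by its quantile. For $z\in(0,1)$, let $Q(z)$ be the smallest point $\tau$
of the support with $\Pr[t_j>\tau]\le z$. The function $Q$ is nonincreasing, and $Q(z)$ is distributed as
$t_j$ when $z$ is uniform. Also, $Q(z)>\beta$ exactly when $z<\pi$. Let $H(z)=Q(z)$ for $0<z<\pi$, and let
$H(z)=\beta$ for $z\ge\pi$. Then $H$ is nonincreasing, $H\ge\beta$, and $\Pr[t_j>H(z)]\le z$ for all $z>0$.
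Let
\[
g(z)=H(z)-H(2z)\ge0 .
\]

Fix the other item values $t_{-j}$. Write $u(z)$ and $q(z)$ for the values of $u$ and $q_j$ at the type
$(Q(z),t_{-j})$, and let $\bar u=\int_0^1u(z)\,dz$ and $I=\int_0^\pi u(z)\,dz$. For $z<\pi/2$, let the type at
quantile $2z$ boost her report to quantile $z$. Inequality~\eqref{eq:ic} gives
\[
u(z)\le u(2z)+L\,g(z)\,q(z).
\]
For $\pi/2\le z<\pi$, we have $Q(z)=\beta+g(z)$. We apply~\eqref{eq:ic} with $\Delta=Q(z)$ and average over
all values of $t'_j$, which gives
\[
u(z)\le\bar u+(\beta+g(z))\,q(z).
\]
We integrate both bounds, using $\int_0^{\pi/2}u(2z)\,dz=I/2$ and $L\ge1$:
\[
I\;\le\;\frac I2+\frac\pi2\,\bar u+\beta\int_{\pi/2}^{\pi}q(z)\,dz+L\int_0^\pi g(z)\,q(z)\,dz .
\]
Next we solve for $I$ and take the expectation over $t_{-j}$. Let $\bar q(z)=\E_{t_{-j}}[q(z)]$, so that
$0\le\bar q\le1$ and $\int_0^1\bar q(z)\,dz=x$. By the independence of $t_j$ and $t_{-j}$, we obtain
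\begin{equation}
\label{eq:boost}
\E\bigl[u(t)\,\one[t_j>\beta]\bigr]\;\le\;\pi U+2\beta\int_{\pi/2}^\pi\bar q(z)\,dz
+2L\int_0^\pi g(z)\,\bar q(z)\,dz .
\end{equation}
Since $\beta=a+c_j$, the middle term is at most $\pi a+2c_j\,\E[q_j(t)\,\one[t_j>\beta]]$.

It remains to show that the last integral is at most $3r$. If $x=0$, the integral vanishes. If $x>0$, then
Definition~\eqref{eq:r} implies that for all $\tau\ge\beta$,
\begin{equation}
\label{eq:tail}
\int_0^\infty(H(z)-\tau)^+\,dz\;=\;\E\bigl[(t_j-\tau)^+\bigr]\;\le\;
r\cdot\max\left\{1,\frac{\Pr[t_j>\tau]}x\right\}.
\end{equation}
For $z<x/2$ we have $g(z)\le(H(z)-H(x))^+$. By~\eqref{eq:tail} with $\tau=H(x)$, and since $\bar q\le1$, these
quantiles contribute at most $r$ to the integral. For $z\ge x/2$, we use~\eqref{eq:tail} with $\tau=H(2z)$.
The integrand on its left side is at least $g(z)$ on $(0,z]$, so $z\,g(z)\le r\cdot2z/x$. Hence
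$g(z)\le2r/x$, and these quantiles contribute at most $(2r/x)\int_0^1\bar q(z)\,dz=2r$. Substituting into
\eqref{eq:boost} completes the proof.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every type is low or has a high item, and $u_i\ge0$. We add Lemma~\ref{lem:low} to the sum of
Lemma~\ref{lem:boost} over all items. For each $j$, the events ``$t_i$ is low'' and ``$t_{ij}>\beta_{ij}$''
are disjoint. Using Claim~\ref{cl:high} and $3.17+\delta\le4$, we get
\[
U_i\;\le\;\delta\,U_i+4a_i+2\sum_jc_{ij}x_{ij}+6L\,r_i .
\]
By the definitions of $a_i$ and $c_{ij}$, this says that
\begin{equation}
\label{eq:buyer}
(1-\delta)\,U_i\;\le\;6\Lambda\,w_i\left(1+\frac{P_i}{\theta_i}\right)+6L\,r_i .
\end{equation}
Divide by $6(1+P_i/\theta_i)$, and recall that $U_i=\opt\cdot\theta_i/K$. This gives
\[
\Lambda w_i+Lr_i\;\ge\;\frac{1-\delta}6\cdot\frac{\opt}K\cdot\frac{\theta_i^2}{\theta_i+P_i}.
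\]
The Cauchy--Schwarz inequality and Observation~\ref{obs:prices} show that
\begin{equation}
\label{eq:cs}
\sum_i\frac{\theta_i^2}{\theta_i+P_i}\;\ge\;\frac{K^2}{K+\sum_iP_i}\;\ge\;\frac K{2.02}.
\end{equation}
We have $6\cdot2.02/(1-\delta)<20.4$. Summing over the buyers and applying Claim~\ref{cl:post}, we conclude
that
\begin{equation}
\label{eq:final}
\opt\;\le\;20.4\,\Lambda\sum_iw_i+103\,L\cdot\post .
\end{equation}
Setting $\Lambda=4$ proves the first statement. If $L=1$ and some equilibrium has surplus below $\opt/185$,
then it follows that $\post>\opt/185$, which proves the second.
\end{proof}

\section{Dominant Strategies}
\label{sec:dsic}

Item pricings are already truthful, but the raffle auction asks each buyer to predict the bids of the
others. We can remove this need by serving the buyers in turn, and letting each compete with hidden tokens
of the seller instead of the tokens of later buyers. We call a mechanism {\em truthful in expectation} if,
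for all reports of the others, a truthful report maximizes a buyer's expected utility over the coins of the
mechanism. The next theorem is proved in Appendix~\ref{app:dsic}.

\begin{thm}
\label{thm:dsic}
Suppose that all valuations are subadditive and $L$-Lipschitz. There is a mechanism $M$ without payments
that is truthful in expectation and satisfies
\[
\opt\;\le\;368\cdot\CS(M)+103\,L\cdot\post .
\]
In particular, if $L=1$, then $M$ or some item pricing has consumer surplus at least $\opt/471$.
\end{thm}

\paragraph{Lower Bound: Both Assumptions Are Needed.}
For revenue, subadditivity and independence suffice for simple auctions to be approximately
optimal~\cite{RW15,CCW23}, so one might hope to drop (V3). This is not possible with the formats considered
here. A jump in the value of a bundle lets a bundle price separate the types cheaply, while no single item
value reveals the jump. Correlation between item values has the same effect. The proof of
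Theorem~\ref{thm:lower} appears in Appendix~\ref{app:lower}.

\begin{thm}
\label{thm:lower}
Let $h\ge3$ be an integer. There are two instances, each with two items and $n=4^{h-1}$ independent and
identical buyers, in which $\opt\ge0.3\,h$, while every item pricing and every equilibrium of a mechanism
without payments has consumer surplus at most $32$.
\begin{enumerate}
\setlength{\itemsep}{1pt}
\setlength{\parskip}{0pt}
\item[(a)] In the first, item values are independent, and valuations are submodular and $h$-Lipschitz.
\item[(b)] In the second, valuations are additive, but a buyer's two item values are correlated.
\end{enumerate}
\end{thm}

\noindent Part (a) shows that the linear dependence on $L$ in Theorems~\ref{thm:main} and~\ref{thm:dsic} is
the best possible. The theorem does not rule out other simple formats, such as bundle prices.

\section{Extensions}
\label{sec:extensions}

\begin{rem}
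If the buyers are identical, we can apply the optimal mechanism to a random permutation of them, which
makes all $U_i$ equal. Theorem~\ref{thm:main} then holds with $\theta_i=K/n$, so the raffle auction requires
no knowledge of the distributions.
\end{rem}

Payments were needed only for high items, and they can be avoided when these have light tails. For
$\mu>0$, we call an item value {\em $\mu$-light} if
$\E[t_{ij}-\tau\mid t_{ij}>\tau]\le\mu\cdot\E[t_{ij}]$ for every $\tau\ge0$ with $\Pr[t_{ij}>\tau]>0$. For
instance, a distribution on $\{1,\dots,h\}$ with a nondecreasing hazard rate is $1$-light.

\begin{thm}
\label{thm:light}
Suppose that all valuations are subadditive and $L$-Lipschitz, and that all item values are $\mu$-light.
With the endowments of Theorem~\ref{thm:main}, every Bayesian Nash equilibrium $\strats$ of the raffle
auction satisfies $\opt\le82\,(1+\mu L)\cdot\CS(\strats)$. The mechanism $M$ of Theorem~\ref{thm:dsic}
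satisfies $\opt\le368\,(1+\mu L)\cdot\CS(M)$.
\end{thm}
\begin{proof}
The expression maximized in~\eqref{eq:r} equals
$\min\{\Pr[t_{ij}>\tau],x_{ij}\}\cdot\E[t_{ij}-\tau\mid t_{ij}>\tau]$. Therefore
$r_{ij}\le\mu\min\{\pi_{ij},x_{ij}\}\,\E[t_{ij}]$. Averaging~\eqref{eq:slice} over the types, with $S=\{j\}$,
gives $\E[t_{ij}]\le\Lambda w_i(\frac12+p_j/\theta_i)$. By Claim~\ref{cl:high},
\[
r_i\;\le\;\mu\Lambda w_i\sum_j\left(\frac{\pi_{ij}}2+\frac{p_jx_{ij}}{\theta_i}\right)
\;\le\;\mu\Lambda w_i\left(1+\frac{P_i}{\theta_i}\right).
\]
Inequality~\eqref{eq:buyer} now reads $(1-\delta)U_i\le6\Lambda(1+\mu L)\,w_i\,(1+P_i/\theta_i)$. Summing as
before with~\eqref{eq:cs}, we get $\opt\le20.4\,\Lambda(1+\mu L)\sum_iw_i$. We have $\Lambda=4$ for the raffle
auction, and $\Lambda=18$ for $M$ by Lemma~\ref{lem:seq}.
\end{proof}

\appendix

\section{The Sequential Raffle}
\label{app:dsic}

We keep the endowments $N_i$ of Section~\ref{sec:main}. The mechanism is parametrized by a distribution
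$\mathcal{Y}$ on the finite set $\{1,\dots,1+\sum_iN_i\}^m$, and it runs as follows.
\begin{enumerate}
\setlength{\itemsep}{1pt}
\setlength{\parskip}{0pt}
\item For $i=1,\dots,n$, the mechanism chooses a placement $b_i$ of at most $N_i$ tokens on behalf of buyer
$i$. The choice may be random, and it depends only on her report and on $b_1,\dots,b_{i-1}$.
\item Independently, it draws $Y\sim\mathcal{Y}$ and adds $Y_j$ {\em house tokens} to each item $j$.
\item Independently for each item, it arranges the tokens on the item in a uniformly random order. A buyer
{\em qualifies} for the item if one of her tokens precedes all house tokens. The item goes to the qualifying
buyer of smallest index, if there is one.
\end{enumerate}
The distribution of buyer $i$'s bundle does not depend on $b_{i+1},\dots,b_n$. We say that the placement
rules are {\em optimal for $\mathcal{Y}$} if, for every $i$, every report and every $b_1,\dots,b_{i-1}$, they
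use only placements $b_i$ that maximize the expected reported value of her bundle. Here the expectation is
over Steps 2 and 3. Since her report does not affect the earlier placements, optimal rules make the mechanism
truthful in expectation.

Following~\cite{CC23}, we choose the house tokens to look like the buyers' tokens. Let
$Z_j=1+\sum_ib_{ij}$ when all buyers report truthfully.

\begin{claim}
\label{cl:fixed}
There are a distribution $\mathcal{Y}$ and rules that are optimal for $\mathcal{Y}$ under which $Z$ has
distribution $\mathcal{Y}$.
\end{claim}
\begin{proof}
There are finitely many types and placements, so the pairs $(\mathcal{Y},\sigma)$ of a distribution and a
profile of randomized rules form a finite product of simplices. Map $(\mathcal{Y},\sigma)$ to the set of pairs
$(\mathcal{Y}',\sigma')$ in which $\mathcal{Y}'$ is the distribution of $Z$ under $\sigma$, and $\sigma'$ is
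optimal for $\mathcal{Y}$. The distribution of $Z$ is continuous in $\sigma$, and the expected value of each
placement is linear in $\mathcal{Y}$. Hence this correspondence has nonempty convex values and a closed
graph, and Kakutani's theorem gives a fixed point.
\end{proof}

Let $M$ be the mechanism given by Claim~\ref{cl:fixed}. Let $w_i(t)$ be the expected utility of type $t$ of
buyer $i$ in $M$, and let $p_j=\E[Z_j]$. Observation~\ref{obs:prices} continues to hold.

\begin{lem}[Sequential slice deviation]
\label{lem:seq}
The mechanism $M$ satisfies Inequality~\eqref{eq:slice} with $\Lambda=18$.
\end{lem}
\begin{proof}
Fix a buyer $i$ with $U_i>0$, a type $t$ and a bundle $S\ne\emptyset$. Her placement is optimal after every
history, so $w_i(t)$ is at least the value of the following alternative. Draw an independent
$Y'\sim\mathcal{Y}$, set $k=\lceil Y'(S)/\theta_i\rceil$, and place $A_j=\lceil Y'_j/k\rceil$ tokens on each
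$j\in S$. This is feasible, as in Lemma~\ref{lem:slice}.

Let $E_j=\sum_{\ell<i}b_{\ell j}$ count the earlier tokens on item $j$. Extend the earlier placements to a
complete truthful run, using fresh types for buyers $i,\dots,n$. This run produces a vector $Z\ge E$, and $Y'$,
$Y$ and $Z$ are independent with distribution $\mathcal{Y}$.

Under the alternative, buyer $i$ wins $j\in S$ exactly when one of her tokens precedes all house tokens and
some house token precedes all tokens of earlier buyers. Given $Y'$, $Y$, $Z$ and $E$, these events are
independent across items, and each has probability
\[
\frac{A_j}{A_j+Y_j+E_j}\cdot\frac{Y_j}{Y_j+E_j}\;\ge\;\frac{\alpha_j}k,\qquad\text{where}\qquad
\alpha_j=\frac{Y'_j}{Y'_j+Y_j+Z_j}\cdot\frac{Y_j}{Y_j+Z_j}.
\]
For each $j\in S$, run three independent exponential clocks with rates $Y'_j$, $Y_j$ and $Z_j$. The six orders
in which the clocks can ring partition $S$ into sets $W_1,\dots,W_6$. Let $W_1$ correspond to the order
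$Y',Y,Z$. Given the three vectors, $W_1$ contains each $j\in S$ independently with probability $\alpha_j$.

Let $\kappa=1+(Y'(S)+Y(S)+Z(S))/\theta_i\ge k$. Claim~\ref{cl:thin} gives $w_i(t)\ge\E[v_i(t,W_1)/\kappa]$.
The three vectors are exchangeable, so the six pairs $(W_\ell,\kappa)$ have the same distribution. By
subadditivity and Jensen's inequality,
\[
w_i(t)\;\ge\;\frac16\,\E\left[\frac{\sum_{\ell}v_i(t,W_\ell)}\kappa\right]
\;\ge\;\frac{v_i(t,S)}{6\,(1+3p(S)/\theta_i)}
\;\ge\;\frac{v_i(t,S)}{18\,(\frac12+p(S)/\theta_i)} . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dsic}]
We derived Inequality~\eqref{eq:final} using no property of the raffle other than~\eqref{eq:slice} and
Observation~\ref{obs:prices}. It therefore holds for $M$ with $\Lambda=18$. Finally, $\sum_iw_i=\CS(M)$ and
$20.4\cdot18<368$.
\end{proof}

\section{Lower Bounds}
\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
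Let $V_1$ and $V_2$ be independent, with values in $\{1,\dots,h\}$ and $\Pr[V_j\ge k]=2^{1-k}$ for
$k=1,\dots,h$. Each buyer draws her own pair. We call her {\em special} if $V_1=V_2=h$, which happens with
probability $1/n$.

In instance (a), her item values are $t_j=V_j$. Her value for both items together is $2h$ if she is special,
and $\max\{t_1,t_2\}$ otherwise. This valuation is submodular and $h$-Lipschitz. In instance (b), valuations
are additive. A special buyer has $t=(h,h)$. For any other buyer, $t$ is obtained from $(V_1,V_2)$ by replacing
the smaller coordinate with $1$ (the second coordinate in case of a tie).

\paragraph{The optimum.}
In both instances, a special buyer values the pair at $2h$, and any other buyer values it at most
$h+1<3h/2$. Offer the pair to the buyers in turn at price $3h/2$. Some buyer is special with probability at
least $1-1/e$, so $\opt\ge(1-1/e)\,h/2\ge0.3\,h$.

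\paragraph{Item pricings.}
For every $\tau\ge0$ we have $\E[(V_j-\tau)^+]\le2\Pr[V_j>\tau]$. In instance (b) we have $t_j\le V_j$, and we
also have $\Pr[t_j>\tau]\ge\frac12\Pr[V_j>\tau]$, since $t_j=V_j$ whenever the other variable equals $1$. So in
both instances
\[
\E[(t_j-\tau)^+]\le4\Pr[t_j>\tau].
\]
Condition on the items that are unsold when a buyer arrives, which are independent of her type. By
subadditivity, her utility is at most the sum of $(t_j-\tau_j)^+$ over these items, where $\tau_j$ is her price
for item $j$. She buys something whenever one of these terms is positive. Hence her expected utility is at most
$8$ times the probability that she buys something. At most two buyers buy anything, so the consumer surplus is
at most $16$.

\paragraph{Mechanisms without payments.}
Fix an equilibrium, and let $y_i$ be the expected utility of buyer $i$ when her type is $(1,1)$. This type
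values every nonempty bundle at $1$ or more, and it can imitate any other type. So every type of buyer $i$
receives a nonempty bundle with probability at most $y_i$. Her expected utility is then at most
$y_i\cdot\E[V_1+V_2]\le4y_i$. On the other hand, type $(1,1)$ has probability at least $1/4$, and it receives at
least $y_i$ items in expectation. There are two items, so $\sum_iy_i/4\le2$. The consumer surplus is at most
$4\sum_iy_i\le32$.
\end{proof}

\end{document}
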